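\documentclass[reqno,10pt]{amsart}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Wh}{W_{\rm hom}}
\newcommand{\Wb}{\overline W_{\rm hom}}

\title[Homogenization of multi-slip models in $BV$]{Homogenization in $BV$ of planar multi-slip models in finite crystal plasticity}
\author{Claude}
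\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the effective behavior of two-dimensional periodic composites and polycrystals in finite crystal plasticity with rigid elasticity, when each phase has at least two slip systems. There is no hardening and no regularization: the energies grow linearly, and the deformations are injective and exactly incompressible. Under Dirichlet conditions, we identify the $\Gamma$-limit on the whole of $BV$. Its bulk part is given by a cell formula. The cost of concentrated slip is nonlocal, and equals the minimum in a Plateau-type problem for surfaces in $\R^4$ that contain the graph of the deformation. The same formula holds for all coercive Lipschitz densities on $SL(2)$. The main tool is a constraint-preserving approximation theorem that covers jump and Cantor parts alike. As an application, we derive a single-slip model in $BV$ from layered composites of high contrast.
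\end{abstract}

\maketitle

\section{Introduction}

A ductile crystal deforms by slip along a few lattice directions. In a polycrystal or a composite, these directions and the stresses needed to activate them change from grain to grain, and one would like to know the resulting macroscopic response. If the material does not harden, slip may concentrate in bands. An effective model must then say which discontinuous deformations can occur and how much they cost.

For a single crystal with rigid elasticity, Conti and Theil \cite{CT} computed the quasiconvex envelope of the energy with one slip system. Two systems were studied in \cite{ACD,CDK}. Homogenization results for layered composites with hardening can be found in \cite{ChK,IS}. Davoli, Ferreira and Kreisbeck \cite{DFK} took up the problem without hardening, which is set in $BV$. For rigid layers alternating with single-slip layers, they proved a local lower bound, and they found the $\Gamma$-limit after adding a second-order penalization. They point out that finite crystal plasticity lacks a full relaxation theory, and that a central obstacle is to approximate $BV$ maps without violating the constraints.

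The classical results on relaxation and homogenization in $BV$ \cite{AD,FM,DAG} concern integrands that are finite on all matrices. For incompressible materials, there are the relaxation theorem of Conti and Dolzmann \cite{CD} and the upper bound for homogenization of Ruf and Sch\"affner \cite{RS}. Both are set in Sobolev spaces and do not address concentrations.

In this paper, we solve the planar relaxation and homogenization problem in $BV$ for arbitrary periodic geometries, provided that every phase has at least two slip systems.

\medskip
We begin with the model. The reference configuration $\Omega\subset\R^2$ is a bounded domain that is either convex, or smooth and simply connected. The boundary datum $g$ is a smooth area-preserving diffeomorphism of $\R^2$, for instance an element of $SL(2)$. For a Jordan domain $U$, let
\[
\Hc_g(U):=\{u\in W^{1,1}(U;\R^2)\cap C(\overline U;\R^2):\ u\text{ injective},\ \det\nabla u=1\text{ a.e.},\ u=g\text{ on }\partial U\}.
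\]
With rigid elasticity, the gradients produced by slip in a direction $s$, $|s|=1$, form the set
\[
\Mc_s:=\{Q(\I+\gamma s\otimes s^\perp):Q\in SO(2),\ \gamma\in\R\}=\{F\in SL(2):|Fs|=1\}.
\]
The amount of slip is $|\gamma|=\Lambda(F)$, where $\Lambda(F):=\sqrt{|F|^2-2\det F}$ is a seminorm on $\R^{2\times2}$. We consider densities $W:\R^2\times SL(2)\to[0,\infty]$ that are measurable and $\mathbb Z^2$-periodic in the first variable and are of one of the following two types.
\begin{itemize}
\item[(W1)] \emph{Crystals.} There are finitely many disjoint periodic open sets $Y_j$ covering almost all of $\R^2$. The phase $Y_j$ has a finite set $\Sigma_j$ of slip directions, not all parallel, with critical stresses $\tau_j(s)>0$. For $x\in Y_j$,
\[
W(x,F)=W_j(F):=\min\{\tau_j(s)\Lambda(F):s\in\Sigma_j,\ F\in\Mc_s\},\qquad\min\emptyset:=\infty.
\]
\item[(W2)] \emph{General incompressible materials.} The functions $W(x,\cdot)$ are Lipschitz, uniformly in $x$, and $|F|/C-C\le W(x,F)\le C|F|$.
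\end{itemize}
As in \cite{ACD,CDK}, (W1) allows one active system at each point. The energy of the first incremental step is
\[
E_\eps(u):=\int_\Omega W(x/\eps,\nabla u)\dd x\quad\text{if }u\in\Hc_g(\Omega),\qquad E_\eps(u):=\infty\quad\text{otherwise in }L^1(\Omega;\R^2).
\]
The expected bulk density is given by the multi-cell formula (cf.~\cite{Mu})
\begin{equation}\label{cell}
\Wh(F):=\inf_{k\in\N}\ \inf_{v\in\Hc_F((0,k)^2)}\frac1{k^2}\int_{(0,k)^2}W(x,\nabla v)\dd x,\qquad F\in SL(2).
\end{equation}

To describe concentrated slip, we use parametrized graphs. Fix an open square $B\supset\overline\Omega$, and extend all deformations by $g$ outside $\Omega$. An \emph{admissible surface} is a map $f=(\phi,\psi)\in W^{1,2}(B;\R^2\times\R^2)$, continuous on $\overline B$, such that
\begin{itemize}
\item[(S1)] $\phi$ and $g^{-1}\circ\psi$ are uniform limits of orientation-preserving homeomorphisms of $\overline B$ onto itself;
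\item[(S2)] $\psi=g\circ\phi$ on $\phi^{-1}(\overline B\setminus\overline\Omega)$;
\item[(S3)] $\det\nabla\psi=\det\nabla\phi$ a.e.
\end{itemize}
We set
\[
J_f:=\det\nabla\phi,\qquad G_f:=\nabla\psi\,\adj\nabla\phi.
\]
For $u\in L^1(\Omega;\R^2)$, let $\Sc(u)$ be the set of admissible surfaces with
\begin{equation}\label{span}
\int_B\zeta(f)J_f\dd z=\int_B\zeta(x,u(x))\dd x\qquad\text{for all }\zeta\in C_c(\R^4).
\end{equation}
On $\{J_f>0\}$, such a surface parametrizes the graph of $u$. The remaining part, where $\det G_f=0$, records the paths along which material points have slipped past each other.

\begin{theorem}[Homogenization in $BV$]\label{thm:main}
Assume \emph{(W1)} or \emph{(W2)}.
\begin{itemize}
\item[(i)] The function $\Wh$ is finite and Lipschitz. If $F_k\in SL(2)$, $t_k\downarrow0$ and $t_kF_k\to G$, then $\Wh^\infty(G):=\lim_kt_k\Wh(F_k)$ exists and depends only on $G$.
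\item[(ii)] Sequences with bounded energies are weakly$^*$ precompact in $BV(\Omega;\R^2)$. As $\eps\to0$, the functionals $E_\eps$ $\Gamma$-converge in $L^1(\Omega;\R^2)$ to
\begin{equation}\label{limit}
E(u):=\int_\Omega\Wh(\nabla u)\dd x+\min_{f\in\Sc(u)}\int_{\{J_f=0\}}\Wh^\infty(G_f)\dd z,
\end{equation}
where $E(u):=\infty$ if $\Sc(u)=\emptyset$. The minimum is attained otherwise.
\item[(iii)] We have $E(u)<\infty$ if and only if $u$ is a weak$^*$ limit in $BV$ of $W^{1,1}$-homeomorphisms of $\overline\Omega$ with boundary values $g$, and $\det\nabla u=1$ a.e. No condition is imposed on the Jacobians of these homeomorphisms.
\end{itemize}
\end{theorem}

If $W$ does not depend on $x$, this is a relaxation theorem. In all cases, $E$ has minimizers under any $L^1$-continuous loading term, and the infima for $E_\eps$ converge to the minimum. The last term in \eqref{limit} is in general not the integral of $\Wh^\infty$ against $D^su$ familiar from the unconstrained theory. For example, the cost of a curved slip band involves the arc along which a point has traveled, and not the chord (Remark~\ref{rem:band}).

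The core of the proof is the following result. Let $\Kc:=\{G\in\R^{2\times2}:\det G\ge0\}$.

\begin{theorem}[Constraint-preserving approximation]\label{thm:approx}
For every $f\in\Sc(u)$, there are smooth area-preserving diffeomorphisms $v_j$ of $\R^2$, equal to $g$ outside compact subsets of $\Omega$, such that $v_j\to u$ in $L^1(\Omega;\R^2)$ and
\begin{equation}\label{varifold}
\int_\Omega V(x,v_j,\nabla v_j)\dd x\to\int_{\phi^{-1}(\overline\Omega)}V(\phi,\psi,G_f)\dd z
\end{equation}
for all $V\in C(\R^2\times\R^2\times\Kc)$ that are positively one-homogeneous in the last variable.
\end{theorem}

Finally, we return to the geometry of \cite{DFK}, with soft horizontal layers of volume fraction $\lambda\in(0,1)$ between stiff ones. Let both phases have the slip directions $e_1$ and $e_2$. The critical stress is $1$ for $e_1$ in the soft layers, and $\kappa\ge1$ in the three other cases. Let $E^\kappa$ be the corresponding limit \eqref{limit}.

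\begin{theorem}[A single-slip model in $BV$]\label{thm:layers}
As $\kappa\to\infty$, the functionals $E^\kappa$ increase and $\Gamma$-converge in $L^1(\Omega;\R^2)$ to
\[
E^\infty(u):=\int_\Omega\sqrt{|\nabla u|^2-2}\dd x+\min\Big\{\int_{\{J_f=0\}}|G_f|\dd z:\ f\in\Sc(u),\ |G_fe_1|\le J_f\text{ a.e. in }\phi^{-1}(\overline\Omega)\Big\},
\]
where $E^\infty(u):=\infty$ if there is no such $f$.
\end{theorem}

The constraint forces $|\partial_1u|\le1$, so the bulk density is the envelope of \cite{CT}. We stress that the contrast diverges here after homogenization. Phases that are exactly rigid, or have exactly one slip system, violate (W1). Thus the problem of \cite{DFK}, which has the opposite order of limits and no boundary condition, is not a special case of our results, and neither is the relaxation of the exact single-slip functional.

\medskip
Let us comment on the methods. Completing graphs by vertical parts is the idea behind Cartesian currents \cite{GMS}, and nonlocal relaxations are known for the area functional \cite{AcD}. Conformal parametrizations come from the classical Plateau problem \cite{Mo}. Limits of planar homeomorphisms without a determinant constraint are studied in \cite{IO,HP,DPP,CKR}, and we use the main results of \cite{IO,HP}.

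The main new ingredient is an extension estimate. Two Jordan domains of equal area can be mapped onto each other by an area-preserving map with prescribed boundary values, at a cost bounded by a constant times the product of their perimeters. The bound does not deteriorate when the domains become thin. Combined with a sliding construction at the boundary, it gives the sharp cost for the thin cells that make up a slip band. The lower bound uses the blow-up method of \cite{FM}, applied in the parameter domain.

Section~\ref{sec:prel} fixes the notation and states the results that we quote. Section~\ref{sec:graphs} deals with compactness, and Section~\ref{sec:ext} with extensions. Theorems~\ref{thm:approx}, \ref{thm:main} and \ref{thm:layers} are proved in Sections~\ref{sec:approx}, \ref{sec:hom} and \ref{sec:layers}, respectively.

\section{Preliminaries}\label{sec:prel}

\subsection{Notation}
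We use the Frobenius norm for matrices. We write $\D$ for the unit disc, $|P|$ for area, $\ell(c)$ for length, and $\phi_\#$ for the push-forward of measures. For $u\in BV$, $\nabla u$ is the approximate gradient and $D^su$ the singular part of $Du$.

Diffeomorphisms are smooth and orientation-preserving. On a closed set, they are understood to extend to a neighborhood. A map is \emph{piecewise affine} if it is affine on each of countably many open sets that cover almost all of its domain.

A \emph{net} is a connected finite union of smooth embedded arcs and closed curves, which meet at most two at a time and transversally, possibly at endpoints. We require its \emph{faces}, the bounded components of the complement, to be Jordan domains. The meeting points divide a net into \emph{edges}. Maps converge \emph{strictly} on a net or curve if they converge uniformly and their lengths converge to the finite length of the limit. By lower semicontinuity, the lengths then converge on every subarc.

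\subsection{Known results}
We rely on the following three theorems.
\begin{itemize}
\item[(IO)] If $\phi\in W^{1,2}(B;\R^2)$ is a uniform limit of orientation-preserving homeomorphisms of $\overline B$ onto itself, then it is a limit of diffeomorphisms of $B$ onto itself, uniformly and in $W^{1,2}$ (Iwaniec and Onninen \cite{IO}).
\item[(HP)] A $W^{1,1}$-homeomorphism of $\overline B$ that is the identity on $\partial B$ is a limit, uniformly and in $W^{1,1}$, of bi-Lipschitz homeomorphisms with the same boundary values (Hencl and Pratelli \cite{HP}).
\item[(OT)] If $\rho_1,\rho_2\in C^\infty(\overline\D)$ are positive and have equal integrals, then there is a diffeomorphism $T$ of $\overline\D$ onto itself, with $\nabla T$ symmetric and positive definite, such that $\rho_2(T)\det\nabla T=\rho_1$ (Caffarelli \cite{Ca}, Urbas \cite{Ur}).
\end{itemize}
By (IO), condition (S1) implies that $\det\nabla\phi$ and $\det\nabla\psi$ are nonnegative and have integral $|B|$.

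\subsection{Almost equality in the triangle inequality}
Let $M\in L^1(P;\Kc)$, $G\in\Kc$, $a>0$ and $\eta\in(0,1)$ satisfy $|\int_PM-aG|\le\eta a$ and $\int_P|M|\le a(|G|+\eta)$. If $V$ is Lipschitz and positively one-homogeneous on $\Kc$, then
\begin{equation}\label{triangle}
\Big|\int_PV(M)\dd x-aV(G)\Big|\le C_V\sqrt\eta\,a(1+|G|).
\end{equation}
This is clear for $G=0$. Otherwise, put $\hat G=G/|G|$. Then $|M-|M|\hat G|^2=2|M|(|M|-M\cdot\hat G)$, and \eqref{triangle} follows from the Cauchy--Schwarz inequality.

\section{Limits of graphs of planar homeomorphisms}\label{sec:graphs}

We first relate $G_f$ to the derivative of $u$.

\begin{lemma}[Structure of $Du$]\label{lem:Du}
Let $f$ satisfy \emph{(S1)}, \emph{(S2)} and \eqref{span}. Then $u\in BV(B;\R^2)$, and
\[
G_f=J_f\,\nabla u\circ\phi\quad\text{a.e. in }\{J_f>0\},\qquad D^su=\phi_\#(1_{\{J_f=0\}}G_f\dd z).
\]
Moreover, \emph{(S3)} holds if and only if $\det\nabla u=1$ a.e.
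\end{lemma}

\begin{proof}
By \eqref{span}, $\phi_\#(J_f\dd z)=\mathrm dx$ and $\psi=u\circ\phi$ a.e.\ in $\{J_f>0\}$. For $\zeta\in C_c^\infty(B)$, the function $\zeta\circ\phi$ has compact support in $B$, and the Piola identity gives
\[
\int_Bu\otimes\nabla\zeta\dd x=\int_B\big(\psi\otimes\nabla(\zeta\circ\phi)\big)\adj\nabla\phi\dd z=-\int_B\zeta(\phi)G_f\dd z.
\]
Hence $Du=\phi_\#(G_f\dd z)$. The area formula holds for $\phi$ on a set $Z$ of full measure. It shows that $\phi(Z\cap\{J_f=0\})$ is a null set, and that a.e.\ point of $B$ has exactly one preimage in $Z$. The two formulas follow.

Taking determinants, we get $\det\nabla\psi=J_f\det\nabla u\circ\phi$ on $\{J_f>0\}$. Since $\det\nabla\psi$ and $J_f$ are nonnegative and have the same integral, the last claim follows.
\end{proof}

\begin{proposition}[Compactness]\label{prop:comp}
Let $u_n:\overline B\to g(\overline B)$ be bi-Lipschitz homeomorphisms, bounded in $W^{1,1}$, with $u_n=g$ on $\partial B$. Assume that $u_n\to u$ in $L^1$ and $u_n\to g$ uniformly on $\overline B\setminus\Omega$. Assume also that $\det\nabla u_n=1$ a.e.\ for all $n$, or that $\det\nabla u=1$ a.e.

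Then there are homeomorphisms $\phi_n$ of $\overline B$ such that a subsequence of $f_n:=(\phi_n,u_n\circ\phi_n)$ converges uniformly and weakly in $W^{1,2}$ to some $f\in\Sc(u)$. Along it, $(G_{f_n},J_{f_n})\to(G_f,J_f)$ weakly$^*$ as measures on $B$, and
\[
\int_B|G_f|\dd z\le\liminf_n\int_B|\nabla u_n|\dd x.
\]
If $u_n$ is a diffeomorphism, then $\phi_n$ is a diffeomorphism of $B$.
\end{proposition}

\begin{proof}
Apply the measurable Riemann mapping theorem to the metric $\I+\nabla u_n^T\nabla u_n$. It gives a quasiconformal homeomorphism $\phi_n$ of $\overline B$ that fixes three corners and makes $f_n$ weakly conformal. It is a diffeomorphism of $B$ if the metric is smooth. The Dirichlet energy of $f_n$ equals the area of the graph, so
\[
\frac12\int_B|\nabla f_n|^2\dd z=\int_B\sqrt{1+|\nabla u_n|^2+(\det\nabla u_n)^2}\dd x\le2|B|+\int_B|\nabla u_n|\dd x.
\]
Both $\phi_n$ and $g^{-1}\circ u_n\circ\phi_n$ are homeomorphisms of $\overline B$ with a three-point normalization. By the Courant--Lebesgue lemma, they are equicontinuous. Thus a subsequence converges to some $f$ with (S1) and (S2).

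The minors of $\nabla f_n$ are bounded in $L^1$ and converge in the sense of distributions, hence as measures. Since $\int|G_{f_n}|=\int|\nabla u_n|$, the inequality follows. We may pass to the limit in $\int\zeta(f_n)J_{f_n}\dd z=\int\zeta(x,u_n)\dd x$ for $\zeta\in C_c(B\times\R^2)$. This gives \eqref{span}, as both measures there have mass $|B|$. Finally, (S3) follows from the convergence of the minors in the first case, and from Lemma~\ref{lem:Du} in the second.
\end{proof}

\section{Area-preserving extensions}\label{sec:ext}

\subsection{A uniform estimate}
We start with a version of Moser's argument \cite{Mos}, which gives no bounds.

\begin{lemma}[Moser's lemma on a net]\label{lem:moser}
Let $A$ be a closed region made up of faces of a net $\Gamma$. Let $v$ be a diffeomorphism on $A$ with $|v(P)|=|P|$ for each of these faces $P$. Then there is an area-preserving diffeomorphism on $A$ that maps every edge and every face onto the same set as $v$.
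\end{lemma}

\begin{proof}
Extend $\rho:=\det\nabla v-1$ smoothly to $\R^2$, with zero integral over every face of $\Gamma$, and write $\rho\dd x_1\wedge\mathrm dx_2=\mathrm d\alpha$. By Stokes' theorem, the restriction of $\alpha$ to $\Gamma$ has a primitive $\beta$. It extends smoothly to the plane: near a meeting point, take the two arcs as coordinate axes and use $\beta(x_1,0)+\beta(0,x_2)-\beta(0,0)$. After subtracting $\mathrm d\beta$, the form $\alpha$ vanishes on tangent vectors to $\Gamma$.

Let $\omega_t=(1+t\rho)\dd x_1\wedge\mathrm dx_2$, and define $X_t$ on $A$ by $\omega_t(X_t,\cdot)=-\alpha$. This field is tangent to all arcs of $\Gamma$. Its flow $\chi_t$ preserves edges and faces, and $\chi_t^*\omega_t=\omega_0$. Take $v\circ\chi_1$.
\end{proof}

For homeomorphisms, a statement like the next one is due to Kovalev \cite{Ko}. We need a smooth version. The use of geodesics is inspired by \cite{HP}.

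\begin{lemma}[Lipschitz parametrization]\label{lem:param}
For every smooth Jordan domain $P$, there is a diffeomorphism $\Psi:\overline\D\to\overline P$ with $|\nabla\Psi|\le C\ell(\partial P)$, where $C$ is universal.
\end{lemma}

\begin{proof}
Let $q:\overline P\to\overline\D$ be a Riemann map, and equip $\overline P$ with the metric $\exp(2|q|^{2N})|\mathrm dy|^2$. Lengths in this metric are between $1$ and $e$ times the Euclidean ones. The curvature is nonpositive, because $|q|^{2N}$ is subharmonic. The geodesic curvature of $\partial P$ is $e^{-1}(k+2N|q'|)$, where $k$ is the Euclidean curvature, so it is positive for large $N$.

Fix $o\in P$. By the Cartan--Hadamard theorem and the strict convexity of the boundary, $\exp_o$ is a diffeomorphism from a smooth strictly star-shaped set $K$ onto $\overline P$. Let $c(\theta)$, $\theta\in\R/2\pi\mathbb Z$, be a positive constant-speed parametrization of $\partial P$. Set $\xi(\theta)=\exp_o^{-1}c(\theta)$ and $\Phi(r,\theta)=\exp_o(r\xi(\theta))$. The intrinsic diameter of $P$ is at most $C\ell(\partial P)$, so $|\partial_r\Phi|\le C\ell(\partial P)$. The Jacobi field $\partial_\theta\Phi$ vanishes at $r=0$ and has convex Riemannian norm, so $|\partial_\theta\Phi|\le Cr\ell(\partial P)$.

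It remains to smooth at the origin. Choose any diffeomorphism $\Xi:\overline\D\to K$ with $\Xi(re^{i\theta})=r\xi(\theta)$ for $r\ge\frac14$. Let $m$ be smooth, with $0\le m'\le4$, $m(1)=1$, and $m=m_0>0$ on $[0,\frac12]$. For $m_0$ small enough, $\Psi(z):=\exp_o(m(|z|)\Xi(z))$ has the required bound.
\end{proof}

Boundary values can be changed by a thin slip band, whose cost is the total distance slipped.

\begin{lemma}[Sliding along the boundary]\label{lem:slide}
Let $v_1:\overline A\to\overline{A'}$ be an area-preserving diffeomorphism between smooth bounded domains, and let $c$ be a component of $\partial A$. Let $v_0$ be an area-preserving diffeomorphism from a neighborhood of $c$ in $\overline A$ onto a neighborhood of $v_1(c)$ in $\overline{A'}$. Let $h_0,h_1:\R\to\R$ be any lifts of $v_0|_c$ and $v_1|_c$ in arclength coordinates.

Then, for every $\eta>0$, there is an area-preserving diffeomorphism $v:\overline A\to\overline{A'}$ that equals $v_0$ near $c$, equals $v_1$ outside the $\eta$-neighborhood of $c$, and satisfies
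\[
\int_A|\nabla v|\dd x\le\int_A|\nabla v_1|\dd x+\int_0^{\ell(c)}|h_0-h_1|\dd s+\eta.
\]
\end{lemma}

\begin{proof}
Choose collar coordinates $(s,n)$, $n\ge0$, which are orthonormal on $c=\{n=0\}$ and in which the area form is $\mathrm ds\wedge\mathrm dn$. Write $v_1^{-1}\circ v_0$ as $(s,n)\mapsto(\tilde s,\tilde n)$, with $\tilde s=h(s):=h_1^{-1}(h_0(s))$ on $c$. There, $\partial_n\tilde n=1/h'>0$, so $(s,\tilde n)$ are coordinates near $c$. The form $(n-\tilde n)\dd s+(\tilde s-s)\dd\tilde n$ is closed and vanishes along $c$. Hence
\begin{equation}\label{gen}
n=\tilde n+\partial_sS,\qquad\tilde s=s+\partial_{\tilde n}S,
\end{equation}
with a generating function $S=\tilde n(h(s)-s)+\tilde n^2r(s,\tilde n)$, where $r$ is smooth and periodic in $s$.

Let $\sigma>0$ be small. Take $w,\zeta\in C_c^\infty([0,\infty))$ with $w(t)=t$ and $\zeta=1$ near $0$, such that $w'$ first decreases from $1$ to $-\sigma$ and then increases to $0$. Set
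\[
S_\delta:=\delta w(\tilde n/\delta)(h(s)-s)+\zeta(\tilde n/\delta)\,\tilde n^2r(s,\tilde n).
\]
Then $1+\partial_s\partial_{\tilde n}S_\delta=1+w'(h'-1)+O(\delta)$ is positive for small $\sigma$ and $\delta$. With $S_\delta$ in \eqref{gen}, the maps $(s,\tilde n)\mapsto(s,n)$ and $(s,\tilde n)\mapsto(\tilde s,\tilde n)$ are therefore diffeomorphisms with this common Jacobian. They define an area-preserving diffeomorphism $\chi_\delta$, equal to $v_1^{-1}\circ v_0$ near $c$ and to the identity outside a layer of width $O(\delta)$.

Since $\partial_s^2S_\delta=O(\delta)$, we have in this layer
\[
(1+\partial_s\partial_{\tilde n}S_\delta)\nabla\chi_\delta=\delta^{-1}w''(\tilde n/\delta)(h(s)-s)\,e_1\otimes e_2+O(1).
\]
As $\delta\to0$, the integral of $|\nabla(v_1\circ\chi_\delta)|$ over the layer thus tends to
\[
\int_0^{\ell(c)}\!\!\int_0^\infty h_1'\big(s+w'(t)(h(s)-s)\big)\,|w''(t)|\,|h(s)-s|\dd t\dd s=\int_0^{\ell(c)}|h_1(h(s))-h_1(s)|\dd s+O(\sigma).
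\]
Take $v=v_1\circ\chi_\delta$.
\end{proof}

\begin{proposition}[Uniform extension estimate]\label{prop:ext}
Let $P$ be a face of a net, and let $v_0$ be an area-preserving diffeomorphism on $\overline P$. There is an area-preserving diffeomorphism $v$ on $\overline P$, equal to $v_0$ near $\partial P$, such that
\[
\int_P|\nabla v|\dd x\le C\,\ell(\partial P)\,\ell(v_0(\partial P)),
\]
where $C$ is universal.
\end{proposition}

\begin{proof}
Passing to a slightly smaller domain, we may assume that $P$ is smooth. Call the two perimeters $\ell$ and $\ell'$. Let $\Psi_1$ and $\Psi_2$ parametrize $P$ and $v_0(P)$ as in Lemma~\ref{lem:param}, and let $T$ be given by (OT) for $\rho_i=\det\nabla\Psi_i$. Then $v_1:=\Psi_2\circ T\circ\Psi_1^{-1}$ preserves area. Since $|\nabla T|\le\operatorname{div}T$, the divergence theorem gives
\[
\int_P|\nabla v_1|\dd x=\int_\D|\nabla\Psi_2(T)\,\nabla T\,\adj\nabla\Psi_1|\dd z\le C\ell\ell'\int_\D\operatorname{div}T\dd z\le2\pi C\ell\ell'.
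\]
Now apply Lemma~\ref{lem:slide}, with lifts such that $|h_0-h_1|\le2\ell'$.
\end{proof}

\subsection{Chains and collars}
By a \emph{cut} of a smooth domain, we mean a smooth embedded arc in it that joins two boundary points and meets the boundary transversally. Whenever we cut along a given line, we shift the line arbitrarily little to achieve transversality.

\begin{lemma}[Chains of cells]\label{lem:chain}
Let $A,A'$ be two smooth Jordan domains, or two smooth annuli. Suppose that disjoint cuts divide them into linear, respectively cyclic, chains of cells $P_i,P_i'$, in the same order, with $|P_i|=|P_i'|$. Put $\Pi:=\sum_i\big(\ell(\partial P_i)^2+\ell(\partial P_i')^2\big)$.
\begin{itemize}
\item[(i)] There is an area-preserving diffeomorphism $v_1:\overline A\to\overline{A'}$ with $v_1(P_i)=P_i'$ and $\int_A|\nabla v_1|\le C\Pi$.
\item[(ii)] In the case of annuli with at least eight cells, let $v_0$ be an area-preserving diffeomorphism between neighborhoods of the boundaries. Suppose that it maps each of the two boundary arcs of $P_i$ into the union of the corresponding arcs of $P'_{i-1},P'_i,P'_{i+1}$. Then there is an area-preserving diffeomorphism $v:\overline A\to\overline{A'}$, equal to $v_0$ near $\partial A$, with $\int_A|\nabla v|\le C\Pi$.
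\end{itemize}
\end{lemma}

\begin{proof}
Take any diffeomorphism that maps cells to cells. Apply Lemma~\ref{lem:moser}, and then Proposition~\ref{prop:ext} in each cell. This proves (i). For (ii), use Lemma~\ref{lem:slide} on both boundary components. On the arc of $P_i$, suitable lifts differ by at most $\sum_{|j-i|\le1}\ell(\partial P'_j)$.
\end{proof}

\begin{lemma}[Gluing to an affine map]\label{lem:collar}
Let $c$ be a smooth Jordan curve, and let $c^\delta$ be the parallel curve at small signed distance $\delta\ne0$. Let $\phi_n,\psi_n$ be diffeomorphisms with equal Jacobians on a neighborhood of the closed region bounded by $c$. Assume that they converge uniformly on $c$ to linear maps $L,L'$ with $\det L=\det L'>0$. Assume also that
\[
\limsup_n\big(\ell(\phi_n(I))+\ell(\psi_n(I))\big)\le\omega(\ell(I))\qquad\text{for all arcs }I\subset c,
\]
where $\omega$ is finite and nondecreasing, with $\omega(0^+)=0$.

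Then, for large $n$, there is an area-preserving diffeomorphism $v_{n,\delta}$ on the annulus between $\phi_n(c)$ and $Lc^\delta$ that equals $\psi_n\circ\phi_n^{-1}$ near the first curve and $L'L^{-1}$ near the second. Moreover,
\[
\lim_{\delta\to0}\limsup_n\int|\nabla v_{n,\delta}|\dd x=0.
\]
\end{lemma}

\begin{proof}
Composing with $L^{-1}$ and $(L')^{-1}$, we may assume $L=L'=\I$. Choose points $z_i\in c$ with spacing between $|\delta|/2$ and $|\delta|$. Cut the annulus along the normal through $z_i$, from $c^\delta$ to the first point of $\phi_n(c)$. The parameter of this point tends to $z_i$. Do the same for $\psi_n$.

The boundaries of corresponding cells converge uniformly, with bounded lengths, to the same curve. By Green's formula, their areas differ by $o(1)$. The two annuli have the same area. We can therefore make all corresponding areas equal by moving the middle parts of the cuts in the second annulus, one after the other, by $o(1)$ in $C^1$.

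As $n\to\infty$, each perimeter is at most $C|\delta|+\omega(2|\delta|)+o(1)$, and their sum is bounded independently of $\delta$. Lemma~\ref{lem:chain}(ii) gives the result.
\end{proof}

\subsection{The sharp estimate on a cell}
The next observation allows us to cut domains that collapse onto a segment.

\begin{lemma}[Thin Jordan curves]\label{lem:thin}
Let $c_n$ be positively oriented smooth Jordan curves that converge uniformly to $z\mapsto(p(z),0)$. Suppose that $p$ takes the value $a$ only at two parameters $z_\pm$, and that it is strictly decreasing near $z_+$ and strictly increasing near $z_-$. Let $a_n\to a$ be such that the line $\{x_1=a_n\}$ is transversal to $c_n$.

Then the parameters of the highest and lowest points of $c_n$ on this line tend to $z_+$ and $z_-$, respectively. For large $n$, the line also contains a cut of the interior of $c_n$ whose endpoints have parameters tending to $z_+$ and $z_-$.
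\end{lemma}

\begin{proof}
Fix a narrow vertical strip around $\{x_1=a\}$. For large $n$, all points of $c_n$ on the line belong to two disjoint subarcs that cross the strip. One has parameters near $z_+$ and runs to the left. The other has parameters near $z_-$ and runs to the right.

One of these arcs lies above the other in the strip, and it contains the highest point. The ray above that point is exterior to $c_n$. Since the interior lies to the left of $c_n$, the upper arc is the one that runs to the left. This proves the first claim. For the cut, start at the lowest point of the upper arc on the line and go down to the next point of $c_n$.
\end{proof}

Suppose that $\det L=\det L'=0$. If $L'\adj L=0$, then $L$ and $L'$ have a common null vector. Otherwise, both have rank one and their kernels differ. Choosing signs suitably, we can then write
\begin{equation}\label{rankone}
Lz=(\xi\cdot z)e,\qquad L'z=(\xi'\cdot z)e',\qquad|e|=|e'|=1,\quad\det(\xi|\xi')>0.
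\end{equation}
A linear change of the parameter $z$ multiplies $L'\adj L$ by its determinant.

\begin{proposition}[Sharp extension]\label{prop:sharp}
Let $\det L=\det L'\ge0$, $G:=L'\adj L$ and $\eta>0$. There are a closed disc or parallelogram $R$, centered at $0$, and a number $\sigma>0$ with the following property.

Let $\phi,\psi$ be diffeomorphisms with equal Jacobians near $R$. Suppose that their restrictions to $\partial R$ are $\sigma$-close to those of $L,L'$, both uniformly and in length. Then there is an area-preserving diffeomorphism $v$ on $\phi(R)$, equal to $\psi\circ\phi^{-1}$ near the boundary, such that
\begin{equation}\label{sharp}
\Big|\int_{\phi(R)}\nabla v\dd x-|R|G\Big|\le\eta|R|,\qquad\int_{\phi(R)}|\nabla v|\dd x\le|R|(|G|+\eta).
\end{equation}
\end{proposition}

\begin{proof}
Once $R$ is chosen, it suffices to find $v$ for all large $n$ along any sequence $(\phi_n,\psi_n)$ whose components converge strictly on $\partial R$ to $L$ and $L'$. The first bound is then automatic. Indeed, the entries of $\int\nabla v$ are the integrals $\pm\int_{\partial R}\psi_n^i\dd\phi_n^j$, which converge. For the second bound, we distinguish three cases.

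\smallskip
\noindent\emph{Case 1: $\det L>0$.} Let $R=\overline\D$. Apply Lemma~\ref{lem:collar} with an inner parallel circle, and set $v=L'L^{-1}=G/\det L$ inside its image.

\smallskip
\noindent\emph{Case 2: $G=0$.} Let $R$ be a rectangle with side $1$ along a common null vector and side $\beta$ across it. Proposition~\ref{prop:ext} gives the bound $C\beta^2+o(1)$, which is less than $\eta|R|=\eta\beta$ for small $\beta$.

\smallskip
\noindent\emph{Case 3: $\det L=0$ and $G\ne0$.} By \eqref{rankone}, after an affine change of parameter and rigid motions, we may take $R=[0,1]^2$, $Lz=z_1e_1$ and $L'z=z_2e_1$. Then $|G|=1$. Measure arclength on $\phi_n(\partial R)$ and $\psi_n(\partial R)$ from the images of the corner $0$. Both total lengths tend to $2$. Following the four sides of $R$, we see that the lift $h_0$ of $\psi_n\circ\phi_n^{-1}$ with $h_0(0)=0$ satisfies
\begin{equation}\label{h0}
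h_0\to0\ \text{ on }(0,1),\qquad h_0\to1\ \text{ on }(1,2).
\end{equation}

Fix $N\in\N$. By Lemma~\ref{lem:thin}, each of the two domains has $N-1$ cuts of length $o(1)$, with endpoints at arclength $i/N+o(1)$ and $2-i/N+o(1)$. The resulting pieces have perimeter $2/N+o(1)$. Each has a lower and an upper boundary arc. For the two end pieces, these arcs meet at arclength $0$ and $1$.

We add at most $N-1$ further cuts to each domain, joining lower to upper arcs, so that the two chains have the same sequence of areas. These cuts can be chosen of length at most $C/N$. To see this, round off the corners of a piece very slightly and parametrize it by Lemma~\ref{lem:param}. The circular arcs in $\D$ between a lower and an upper boundary point sweep out $\D$ and have length at most $2\pi$. Select those that cut off the required areas, separate their endpoints, and restore the areas by a small perturbation.

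Each chain now has at most $2N$ cells of perimeter at most $C/N$. Lemma~\ref{lem:chain}(i) gives $v_1$ with $\int|\nabla v_1|\le C/N$. This map sends cuts to cuts, and lower endpoints to lower endpoints. The arclength coordinates of the two endpoints of any cut add up to $2+O(1/N)$, and consecutive endpoints are $O(1/N)$ apart. Hence $v_1$ has a lift $h_1$ for which the increasing functions $h_1(s)$ and $2-h_1(2-s)$ on $[0,1]$ have graphs at Hausdorff distance $O(1/N)$. Their values lie in $[0,1]$ up to $O(1/N)$, and their integrals differ by $O(1/N)$. With \eqref{h0}, we obtain for large $n$
\[
\int|h_1-h_0|\dd s=\int_0^1h_1(s)\dd s+\int_0^1\big(h_1(2-s)-1\big)\dd s+O(1/N)=1+O(1/N).
\]
Lemma~\ref{lem:slide} now gives $v$ with $\int|\nabla v|\le1+C/N$.
\end{proof}

\section{Approximation of admissible surfaces}\label{sec:approx}

If we approximate $\phi$ and $\psi$ separately, the two images of a face have only asymptotically equal areas. Inside a slip band, these areas tend to zero, so a small smooth perturbation need not be able to remove the difference. The next lemma does so.

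\begin{lemma}[Adding area to one face]\label{lem:balance}
Let $\phi_n$ be diffeomorphisms on the closed region covered by a net $\Gamma$ and its faces. Suppose that they converge strictly on $\Gamma$ to a nonconstant map $\phi$. Let $Z$ be a face, and let $0\le a_n\to0$. Along a subsequence, there are diffeomorphisms $\tilde\phi_n$, converging strictly on $\Gamma$ to $\phi$, with $|\tilde\phi_n(Z)|=|\phi_n(Z)|+a_n$ and $|\tilde\phi_n(Z')|=|\phi_n(Z')|$ for all other faces $Z'$.
\end{lemma}

\begin{proof}
The arclength measures of the curves $\phi_n(\Gamma)$ converge weakly$^*$ to a measure $\mathfrak m$ without atoms. Fix $p\in\phi(\partial Z)$ and a small $\rho>0$. Put $\beta:=\mathfrak m(\overline{B_{2\rho}(p)})+\rho$, which tends to zero with $\rho$.

By the coarea formula and Fatou's lemma, there are a subsequence and a circle $c$ around $p$, of radius in $(\rho,2\rho)$, that meets $\phi_n(\Gamma)$ transversally in at most $\beta/\rho$ points. We may also assume that there is a point $q\in c\setminus\phi(\Gamma)$. A fixed disc around $q$ is disjoint from $\phi_n(\Gamma)$ for large $n$.

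The set $\phi_n(\Gamma)$ is connected and leaves $B_{2\rho}(p)$. So it contains a simple path inside $c$ from $\phi_n(\partial Z)$ to $c$. Push this path slightly to one side, so that it starts in $\phi_n(Z)$, and continue it along $c$ to $q$. The first part has length at most $2\beta$ and crosses the net at most $C_\Gamma$ times, near meeting points of edges. The second part has length at most $4\pi\rho$ and at most $\beta/\rho$ crossings.

At each crossing, drag a short piece of the edge along the rest of the path and around $q$, forming thin nested hairpins. This is the effect of a diffeomorphism supported in an arbitrarily thin neighborhood of the path. It moves points by at most $6\rho$, adds length at most $C_\Gamma\beta$, and changes all areas arbitrarily little. Afterwards, $q$ lies in the image of $Z$.

Next, apply the area-preserving map
\begin{equation}\label{radial}
y\mapsto q+\sqrt{|y-q|^2+a_n/\pi}\ \frac{y-q}{|y-q|},
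\end{equation}
modified in a tiny disc around $q$, inside that face, so as to be a diffeomorphism of the plane. This adds $a_n$ to the area of the image of $Z$ and leaves the other areas unchanged. Away from $q$, the map tends to the identity in $C^1$. Near $q$, each hairpin has bounded angular variation as seen from $q$, so it gains length $O(\sqrt{a_n})$.

For fixed $n$, the remaining errors in the areas are as small as we wish. We remove them by maps of the form \eqref{radial}, with small parameters of either sign, centered at fixed points of the faces away from the path. A diagonal argument as $\rho\to0$ concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
Replacing $\psi$ by $g^{-1}\circ\psi$ and $V(x,y,G)$ by $V(x,g(y),\nabla g(y)G)$, we may assume $g=\id$. It suffices to prove \eqref{varifold}. Indeed, the choice $V=\zeta(x,y)\sqrt{\det G}$ and \eqref{span} then give $v_j\to u$ in $L^1$.

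\smallskip
\noindent\emph{Step 1: Good cells.} By (IO), there are pairs $f_n=(\phi_n,\psi_n)$ of diffeomorphisms of $B$ with $f_n\to f$ uniformly and $\sum_n\|f_n-f\|_{W^{1,2}}^2<\infty$. By Fubini's theorem, $f_n\to f$ in $W^{1,2}$ on almost every coordinate line, and on almost every dilate of a given convex curve about an interior point.

Fix $\eta\in(0,1)$. For a.e.\ $z\in B$, Proposition~\ref{prop:sharp} applies to $(L,L')=\nabla f(z)$ and provides $R$ and $\sigma$. Also, the blow-ups $(f(z+r\,\cdot)-f(z))/r$ converge to $(L,L')$ in $W^{1,2}_{\rm loc}$. Hence there are arbitrarily small $r$ for which
\begin{itemize}
\item $f_n\to f$ in $W^{1,2}(\partial(z+rR))$;
\item on $\partial R$, the blow-up is $\sigma/2$-close to $(L,L')$, uniformly and in length;
\item the mean of $|G_f-G_f(z)|$ over $z+rR$ is less than $\eta$.
\end{itemize}
By Vitali's covering theorem, there are finitely many disjoint such cells $R_k\subset B$, of diameter less than $\eta$, with
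\begin{equation}\label{rest}
\int_{B\setminus\bigcup R_k}|\nabla f|^2\dd z<\eta.
\end{equation}

\smallskip
\noindent\emph{Step 2: The net.} Take a square grid of small mesh $d$, and let $B_d$ be the union of its closed squares contained in $B$. Let $\Gamma$ consist of the curves $\partial R_k$ and of the grid lines in $B_d\setminus\bigcup R_k$. For almost every position of the grid, $\Gamma$ is a net and $f_n\to f$ in $W^{1,2}(\Gamma)$.

The faces $Z$ other than the $R_k$ have perimeter at most $8d$. By averaging and \eqref{rest}, we can choose the position so that, for small $d$,
\begin{equation}\label{bad}
\sum_Z\ell(f(\partial Z))^2\le16d\int_\Gamma|\partial_\tau f|^2\dd s\le C\eta+16d\sum_k\int_{\partial R_k}|\partial_\tau f|^2\dd s\le C\eta.
\end{equation}
Here $\partial_\tau$ is the tangential derivative, and lengths are counted with multiplicity.

\smallskip
\noindent\emph{Step 3: Filling the faces.} By (S3) and strong convergence in $W^{1,2}$, the areas of the two images of each face differ by $o(1)$. We apply Lemma~\ref{lem:balance} finitely many times to $\phi_n$ and to $\psi_n$, and so make these areas equal.

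Lemma~\ref{lem:moser} now gives an area-preserving diffeomorphism $v_0:\phi_n(B_d)\to\psi_n(B_d)$. We replace $\psi_n$ by $v_0\circ\phi_n$. This only reparametrizes the images of the edges. So their lengths are unchanged, and $\limsup_n\sup_\Gamma|\psi_n-\psi|\le\omega_f(2d)$, where $\omega_f$ is the modulus of continuity of $f$.

For small $d$ and large $n$, Proposition~\ref{prop:sharp} therefore applies in every $R_k$. In the other faces, we use Proposition~\ref{prop:ext}. The result is an area-preserving diffeomorphism $v$ on $\phi_n(B_d)$. By a degree argument, this set contains any prescribed compact subset of $B$.

Let $V$ be as in the theorem, and assume in addition that it is Lipschitz on $\{|G|\le1\}$ and that its support in $x$ is a compact subset of $B$. By \eqref{sharp} and \eqref{triangle},
\[
\Big|\int_{\phi_n(R_k)}V(x,v,\nabla v)\dd x-\int_{R_k}V(f,G_f)\dd z\Big|\le C_V\big(\sqrt\eta+\omega_f(\eta)\big)\int_{R_k}(1+|G_f|)\dd z.
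\]
By \eqref{rest} and \eqref{bad}, the remaining parts of the two integrals are at most $C_V\eta$. Letting $\eta\to0$, we obtain area-preserving diffeomorphisms $v_j$, with gradients bounded in $L^1$, such that
\begin{equation}\label{local}
\int V(x,v_j,\nabla v_j)\dd x\to\int_BV(f,G_f)\dd z.
\end{equation}
By uniform approximation, the Lipschitz condition on $V$ can be dropped.

\smallskip
\noindent\emph{Step 4: Boundary values.} Let $\zeta\in C_c(B\setminus\overline\Omega)$, and insert
\[
V=|\zeta(x)|\big(|G-\sqrt{\det G}\,\I|+|y-x|\sqrt{\det G}\big)
\]
in \eqref{local}. By (S2), we find that $v_j\to\id$ in $W^{1,1}_{\rm loc}(B\setminus\overline\Omega)$.

There is a smooth vector field on $\R^2$ with constant divergence whose flow $\Theta_t$ maps $\overline\Omega$ into $\Omega$ for $t>0$. For convex $\Omega$, take $x_0-x$ with $x_0\in\Omega$. For smooth $\Omega$, solve $-\Delta w=1$ in $\Omega$ with $w=0$ on $\partial\Omega$, write $\nabla w=-x/2+\nabla^\perp H$, and extend $H$ with compact support.

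Fix a small $t$, and choose a smooth Jordan curve $c\subset\Theta_t^{-1}(\Omega)$ around $\overline\Omega$ on which a subsequence of $v_j$ converges to $\id$ in $W^{1,1}$. Apply Lemma~\ref{lem:collar} to $(\id,v_j)$ with an outer parallel curve, and extend by the identity. This gives area-preserving diffeomorphisms $\hat v_j$ of $\R^2$ that equal $v_j$ inside $c$ and $\id$ outside a compact subset of $\Theta_t^{-1}(\Omega)$. The integral of $|\nabla\hat v_j|$ over the collar is as small as we wish.

The Jacobian of $\Theta_t$ is constant, so $\Theta_t\circ\hat v_j\circ\Theta_t^{-1}$ preserves area. This map is the identity outside a compact subset of $\Omega$. Since $\Theta_t\to\id$ in $C^1_{\rm loc}$ as $t\to0$, a diagonal sequence satisfies \eqref{varifold}.
\end{proof}

We will often modify a homeomorphism on disjoint discs or squares, keeping its boundary values on each of them. The result is again a homeomorphism. When this is repeated infinitely often, we use at stage $j$ only sets that, together with their images, have diameter less than $2^{-j}$. Then the maps and their inverses converge uniformly, so the limit is a homeomorphism as well.

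\begin{lemma}[Dense subclasses]\label{lem:dense}
\begin{itemize}
\item[(i)] Every $u\in\Hc_g(\Omega)$ is a $W^{1,1}$-limit of area-preserving diffeomorphisms that equal $g$ near $\partial\Omega$.
\item[(ii)] An area-preserving diffeomorphism can be changed inside any bounded open set $U$, arbitrarily little in $W^{1,1}$, into a homeomorphism with Jacobian $1$ a.e.\ that is piecewise affine in $U$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Apply (HP) to $g^{-1}\circ u$, and then Proposition~\ref{prop:comp}. We obtain $f\in\Sc(u)$ with $\int_B|G_f|\le\int_B|\nabla u|$. By Lemma~\ref{lem:Du}, $G_f=0$ a.e.\ on $\{J_f=0\}$. Now use \eqref{varifold} with $V=|G-\sqrt{\det G}\,M(x)|$, where $M$ is continuous and close to $\nabla u$ in $L^1$.

(ii) Apply Lemma~\ref{lem:collar}, with an inner parallel circle, to the blow-ups of the map at a point. In every sufficiently small disc $D$ around this point, we can thus make the map affine on three quarters of the area, changing it by at most $\eta|D|$ in $W^{1,1}$. Finitely many such changes make it affine on closed discs that cover half of $U$, and it remains a diffeomorphism. Iterate on the remaining open set with $2^{-j}\eta$ in place of $\eta$.
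\end{proof}

\section{The homogenized energy}\label{sec:hom}

\subsection{The cell formula}
We need simple laminates that preserve area exactly; compare \cite{MS}. Let $F=\theta F_1+(1-\theta)F_2$, where $F_1,F_2\in SL(2)$ are rank-one connected. Then $F_i=F(\I+\gamma_i\nu^\perp\otimes\nu)$ for a unit vector $\nu$. Let $\vartheta$ be smooth and $1$-periodic, with $\vartheta''$ between $\gamma_1$ and $\gamma_2$, and equal to these values on intervals of length close to $\theta$ and $1-\theta$. Let $\zeta\in C_c^\infty((0,1)^2;[0,1])$ equal $1$ on most of the square. Compose $F$ with the time-one flow of
\begin{equation}\label{lam}
\nabla^\perp\big(k^{-2}\zeta(x)\vartheta(kx\cdot\nu)\big).
\end{equation}
For large $k$, the gradient of this map is bounded in terms of $F_1$ and $F_2$ only. It equals $F_1$ and $F_2$ on strips of total area close to $\theta$ and $1-\theta$. By Lemma~\ref{lem:dense}(ii), we can make the map piecewise affine on the remaining set, where the integral of the norm of its gradient stays arbitrarily small.

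\begin{lemma}[Behavior at infinity]\label{lem:rec}
Let $V:SL(2)\to[0,\infty)$ satisfy $V(F)\le C|F|$. Suppose that $V(F)\le\int_{(0,1)^2}V(\nabla v)\dd x$ for all $F$ and all piecewise affine $v\in\Hc_F((0,1)^2)$. Then $V$ is convex on rank-one lines in $SL(2)$ and Lipschitz. Moreover,
\[
\overline V(G):=\sqrt{\det G}\ V\big(G/\sqrt{\det G}\big)
\]
extends continuously to $\Kc$.
\end{lemma}

\begin{proof}
Convexity follows from the laminates above. By the growth bound, $V$ is $C$-Lipschitz on every rank-one line in $SL(2)$.

At $F=\operatorname{diag}(k,1/k)$, $k\ge1$, the rank-one matrices $e_1\otimes e_2$, $e_2\otimes e_1$ and $(1,1/k)\otimes(1,-1/k)$ form a basis of the tangent space to $SL(2)$, which is nondegenerate uniformly in $k$. Write them as $FN_i$ with $N_i$ nilpotent. The chart
\[
(\gamma_1,\gamma_2,\gamma_3)\mapsto F(\I+\gamma_1N_1)(\I+\gamma_2N_2)(\I+\gamma_3N_3)
\]
joins $F$ to every nearby point by three rank-one segments. Thus $|V(F')-V(F)|\le C|F'-F|$ for $F'$ near $F$. The singular value decomposition gives the same bound at every $F$. In conformal and anticonformal coordinates, $SL(2)$ is the set $\{(z,w)\in\mathbb C^2:|z|^2-|w|^2=1\}$, on which the intrinsic and Euclidean distances are comparable. So $V$ is Lipschitz.

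If $G=a\otimes\nu\ne0$, choose a rotation $Q$ with $Q\nu^\perp$ parallel to $a$. Then $Q+G/t\in SL(2)$, and $tV(Q+G/t)$ converges as $t\downarrow0$ by convexity. If $t_k\downarrow0$ and $t_kF_k\to G$, then $t_k|V(F_k)-V(Q+G/t_k)|\to0$. This proves the last claim, the case $G=0$ being clear.
\end{proof}

The next proof uses laminates of infinite order, whose role for two slip systems was found in \cite{ACD}.

\begin{lemma}[Reduction of (W1) to (W2)]\label{lem:red}
If $W$ is of type \emph{(W1)}, there is a density $\widetilde W\le W$ of type \emph{(W2)} with the same cell formula \eqref{cell}, and with the same lower and upper $\Gamma$-limits of the energies.
\end{lemma}

\begin{proof}
On $Y_j$, let $\widetilde W(x,F)=\widetilde W_j(F)$ be the infimum of $\int W_j(\nabla v)$ over $\Hc_F((0,1)^2)$. Then $|F|/C-C\le\widetilde W_j\le W_j$. We claim that $\widetilde W_j(F)\le C|F|$.

Fix nonparallel $s_1,s_2\in\Sigma_j$, and identify $F$ with $(a,b)=(Fs_1,Fs_2)$. Note that $|\det(a|b)|\le1$. If $|a|\le1$, the line $F+\xi Fs_1^\perp\otimes s_1$ meets $\Mc_{s_1}$ on both sides of $F$, within distance $2$. The case $|b|\le1$ is analogous.

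Let $|a|,|b|>1$, and let $\theta>0$ be small. The point $b_0$ of $b+\R a$ closest to the origin has $|b_0|\le1$. Write $b=(1-\theta)b_0+\theta b_1$, so that $|b|\le|b_1|\le|b|/\theta$. In the same way, split $a=(1-\theta)a_0+\theta a_1$ along $a+\R b_1$, with $|a_0|\le1$ and $|a_1|\le|a|/\theta$. Both splittings are along rank-one lines in $SL(2)$. The matrices $(a,b_0)$ and $(a_0,b_1)$ are split further as above. The remaining matrix $(a_1,b_1)$ has weight $\theta^2$ and norm at most $C|F|/\theta$.

For small $\theta$, nested laminates therefore give a piecewise affine $v\in\Hc_F((0,1)^2)$ with
\[
\int|\nabla v|\dd x\le C|F|,\qquad\int_{\{\nabla v\notin\Mc_{s_1}\cup\Mc_{s_2}\}}|\nabla v|\dd x\le\tfrac12|F|.
\]
We iterate this on the exceptional pieces. The maps converge in $W^{1,1}$ to a homeomorphism with gradient in $\Mc_{s_1}\cup\Mc_{s_2}$ a.e.\ and $\int|\nabla v|\le2C|F|$. This proves the claim.

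By filling affine pieces with small copies of almost optimal maps, we see that Lemma~\ref{lem:rec} applies to $\widetilde W_j$. Hence $\widetilde W$ is of type (W2). By Lemma~\ref{lem:dense}, any $u\in\Hc_g(\Omega)$ is a $W^{1,1}$-limit of piecewise affine maps in $\Hc_g(\Omega)$. The same filling then gives $u_n\to u$ in $L^1$ with $\limsup_nE_\eps(u_n)\le\int_\Omega\widetilde W(x/\eps,\nabla u)\dd x$. This applies also to the squares in \eqref{cell}, and the lemma follows.
\end{proof}

From now on in this section, we assume (W2).

\begin{lemma}[Affine boundary values]\label{lem:aff}
\begin{itemize}
\item[(i)] If $v\in\Hc_g(\Omega)$ is piecewise affine, there are $v_\eps\to v$ in $L^1$ with $\limsup_\eps E_\eps(v_\eps)\le\int_\Omega\Wh(\nabla v)\dd x$.
\item[(ii)] If $U$ is a smooth Jordan domain, $v_k\in\Hc_F(U)$, $a_k\in\R^2$ and $\eps_k\to0$, then
\[
\liminf_k\int_UW(a_k+x/\eps_k,\nabla v_k)\dd x\ge|U|\Wh(F).
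\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) Choose finitely many affine pieces that carry almost all of $\int|\nabla v|$. In each, take an almost optimal map in \eqref{cell}, and insert a rescaled copy of it in every square of the corresponding lattice $\eps k\mathbb Z^2$ contained in the piece. Keep $v$ elsewhere, and diagonalize.

(ii) After a translation of size $O(\eps_k)$, we may take $a_k=0$. Enclose the domain in a square with vertices in $\eps_k\mathbb Z^2$ that converges to a fixed square. Extend $v_k$ by $F$, and modify it outside the domain as in (i). The result is a competitor in \eqref{cell}.
\end{proof}

Part (i), used on $(0,1)^2$ with $\eps=1/k$, shows that Lemma~\ref{lem:rec} applies to $\Wh$. This proves Theorem~\ref{thm:main}(i), with $\Wh^\infty=\Wb$ on $\{\det=0\}$. By Lemma~\ref{lem:Du} and (S2), every $f\in\Sc(u)$ satisfies
\begin{equation}\label{Ff}
\mathcal F(f):=\int_{\phi^{-1}(\overline\Omega)}\Wb(G_f)\dd z=\int_\Omega\Wh(\nabla u)\dd x+\int_{\{J_f=0\}}\Wh^\infty(G_f)\dd z.
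\end{equation}

\subsection{The $\Gamma$-limit}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It remains to prove (ii) and (iii). Compactness follows from the growth condition and the boundary values.

\smallskip
\noindent\emph{Step 1: Upper bound.} Let $f\in\Sc(u)$. Theorem~\ref{thm:approx} gives diffeomorphisms $v_j\to u$ with $\int_\Omega\Wh(\nabla v_j)\to\mathcal F(f)$. Since $\Wh$ is Lipschitz, Lemma~\ref{lem:dense}(ii) allows us to replace them by piecewise affine maps. By Lemma~\ref{lem:aff}(i), $\Gamma\text{-}\limsup_\eps E_\eps(u)\le\mathcal F(f)$.

\smallskip
\noindent\emph{Step 2: Blow-up.} Let $\eps_n\to0$ and $u_n\to u$ in $L^1$, and suppose that $E_{\eps_n}(u_n)$ has a finite limit. By Lemma~\ref{lem:dense}(i) and (W2), we may assume that the $u_n$ are area-preserving diffeomorphisms of $\R^2$. Let $f_n=(\phi_n,\psi_n)\to f\in\Sc(u)$ be as in Proposition~\ref{prop:comp}. Along a subsequence,
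\[
\mu_n:=W(\phi_n/\eps_n,\nabla u_n\circ\phi_n)J_{f_n}\dd z\overset*\rightharpoonup\mu,\qquad\mu_n':=|\nabla f_n|^2\dd z\overset*\rightharpoonup\mu'
\]
as measures on $B$. Since $\phi_n\to\phi$ uniformly, we have for every open $U\supset\overline\Omega$
\[
\mu(\phi^{-1}(\overline\Omega))\le\lim_nE_{\eps_n}(u_n)+C|U\setminus\Omega|.
\]
The inequality $\mathcal F(f)\le\lim_nE_{\eps_n}(u_n)$ thus follows once we prove
\begin{equation}\label{density}
\theta:=\frac{\mathrm d\mu}{\mathrm dz}(z_0)\ge\Wb(G),\qquad G:=G_f(z_0),\qquad\text{for a.e. }z_0\in B.
\end{equation}

We may assume $G\ne0$. Let $(L,L')=\nabla f(z_0)$. For a.e.\ $z_0$, a diagonal argument gives $r_k\to0$ and $n_k\to\infty$ with the following properties:
\begin{itemize}
\item $\hat\eps_k:=\eps_{n_k}/r_k\to0$;
\item $\hat f_k=(\hat\phi_k,\hat\psi_k):=(f_{n_k}(z_0+r_k\,\cdot)-f(z_0))/r_k\to(L,L')$ in $L^2_{\rm loc}$;
\item the rescalings of $\mu_{n_k}$ and $\mu'_{n_k}$ converge to $\theta\dd z$ and $\theta'\dd z$, where $\theta'<\infty$.
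\end{itemize}
The maps $\hat\phi_k,\hat\psi_k$ are diffeomorphisms with locally bounded Dirichlet energy. By the Courant--Lebesgue lemma, they converge locally uniformly.

Let $R$ be a smooth bounded convex domain, and let $I$ be a union of arcs of $\partial R$. Averaging over translations of length at most $1$, and recentering $\hat f_k$, we may assume for large $k$ that
\begin{equation}\label{trace}
\int_{\partial R}|\nabla\hat f_k|^2\dd s\le4\theta'\ell(\partial R)+1,\qquad\int_I|\nabla\hat f_k|^2\dd s\le4\theta'\ell(I)+1.
\end{equation}
The area-preserving maps $v_k:=\hat\psi_k\circ\hat\phi_k^{-1}$ satisfy, for suitable $a_k\in\R^2$,
\begin{equation}\label{inner}
\int_{\hat\phi_k(R)}W(a_k+x/\hat\eps_k,\nabla v_k)\dd x\to\theta|R|.
\end{equation}

\smallskip
\noindent\emph{Step 3: Bulk points.} Let $\det L>0$, $R=\D$ and $F=L'L^{-1}$. By \eqref{trace}, Lemma~\ref{lem:collar} applies with an outer parallel circle. It extends $v_k|_{\hat\phi_k(R)}$ to a map in $\Hc_F((1+\delta)L\D)$, at a cost that vanishes as $k\to\infty$ and then $\delta\to0$. Lemma~\ref{lem:aff}(ii) and \eqref{inner} give $\theta\ge\Wh(F)\det L=\Wb(G)$.

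\smallskip
\noindent\emph{Step 4: Points of concentrated slip.} Let $\det L=0$. We embed $v_k$ as a long slip band into a large simple shear. By \eqref{rankone}, we may assume
\[
Lz=z_1e_1,\qquad L'z=(z_1+z_2)e_1,\qquad G=e_1\otimes e_2.
\]
Here we use rotated frames in the domain and the target, and a linear change of parameter, which multiplies $\theta$ and $G$ by the same factor.

Let $R_N$ be the smooth convex domain obtained from $(-N,N)\times(-1,1)$ by attaching a fixed cap of width $1$ at each end. Take $R=R_N$ and $I=\partial R\cap\{|z_1|\ge N-5\}$, with $N\in\N$ large. For $1/\delta\in\N$, set
\[
L_\delta z=(z_1,\delta z_2),\qquad F_\delta=\I+\delta^{-1}e_1\otimes e_2,\qquad U=L_\delta R_{N+3},\qquad U'=F_\delta U.
\]
For large $k$, the sets $U\setminus\hat\phi_k(\overline R)$ and $U'\setminus\hat\psi_k(\overline R)$ are annuli of equal area.

Consider the points $z=(i\delta,\pm1)$ with $i\in\mathbb Z$ and $|i\delta|\le N-4$. Cut the first annulus vertically from $L_\delta z$ to the first point of $\hat\phi_k(\partial R)$. Cut the second one vertically from $F_\delta L_\delta z=(z_1+z_2,\delta z_2)$ to the first point of $\hat\psi_k(\partial R)$. By Lemma~\ref{lem:thin}, the parameters of both endpoints tend to $z$.

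Each annulus now consists of two end cells and of small cells whose areas tend to $\delta^2$. The areas of all four end cells tend to $\delta|R_{N+3}\cap\{z_1>N-4\}|$. Indeed, in $U'$, using vertical instead of sheared cuts removes a triangle of area $\delta/2$ on one side of the axis and adds one on the other side. As in Lemma~\ref{lem:collar}, we make corresponding areas equal by moving the cuts by $o(1)$.

By \eqref{trace} and the Cauchy--Schwarz inequality, the squared perimeters of the small cells add up to at most $CN\delta$. The perimeters of the end cells are at most $C$. These constants do not depend on $N$ or $\delta$. Lemma~\ref{lem:chain}(ii) thus extends $v_k|_{\hat\phi_k(R)}$ to a map in $\Hc_{F_\delta}(U)$, with additional energy at most $C(1+N\delta)$. By Lemma~\ref{lem:aff}(ii) and \eqref{inner},
\[
|R_{N+3}|\,\Wb(\delta F_\delta)=|U|\Wh(F_\delta)\le\theta|R_N|+C(1+N\delta).
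\]
Let $\delta\to0$, so that $\delta F_\delta\to G$. Then divide by $|R_N|$ and let $N\to\infty$. This proves \eqref{density}.

\smallskip
\noindent\emph{Step 5: Conclusion.} Steps 1--4 show that the $\Gamma$-limit exists and equals $\inf_{\Sc(u)}\mathcal F$. Applying Steps 2--4 to a recovery sequence, we see that the infimum is attained if $\Sc(u)\ne\emptyset$. With \eqref{Ff}, this proves (ii).

If $\Sc(u)\ne\emptyset$, the conditions in (iii) hold by Theorem~\ref{thm:approx} and Lemma~\ref{lem:Du}. Conversely, if they hold, (HP) provides bi-Lipschitz approximations on $B$, and Proposition~\ref{prop:comp} gives an element of $\Sc(u)$.
\end{proof}

\section{Layered composites and slip bands}\label{sec:layers}

\begin{proof}[Proof of Theorem~\ref{thm:layers}]
\emph{Step 1: The density.} The microscopic density is bounded below by the convex functions $\Lambda(F)$ and $\kappa(|Fe_1|-1)_+$. For the latter, note that $|Fe_1|\le1+\Lambda(F)$ on $\Mc_{e_2}$. By Jensen's inequality, both bounds hold for $\Wh^\kappa$. We claim that
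\begin{equation}\label{CT}
\Wh^\kappa(F)=\Lambda(F)\qquad\text{if }F\in SL(2)\text{ and }|Fe_1|\le1.
\end{equation}

Let first $F=Q(\I+\gamma e_1\otimes e_2)$. Use the smooth laminate \eqref{lam} between $Q(\I+\frac\gamma\lambda e_1\otimes e_2)$ and $Q$, with strips matching the soft and stiff layers at scale $\eps=1/k$. By Lemma~\ref{lem:red}, we may evaluate its energy with $\widetilde W$. This gives $\Wh^\kappa(F)\le|\gamma|$.

For $|Fe_1|<1$, we argue as in \cite{CT}. There is a unit vector $s$ with $|Fs|=1$, so $F=F_1$ lies on a line $F_t=Q(\I+t\gamma s\otimes s^\perp)$. The convex quadratic $|F_te_1|^2$ equals $1$ at $t=0$ and is less than $1$ at $t=1$. Hence $F_t\in\Mc_{e_1}$ for some $t>1$. Rank-one convexity gives $\Wh^\kappa(F)\le\Lambda(F_t)/t=\Lambda(F)$, which proves \eqref{CT}.

\smallskip
\noindent\emph{Step 2: The limit.} The positive multiples of the matrices in \eqref{CT} are dense in the cone $\{G\in\Kc:|Ge_1|\le\sqrt{\det G}\}$. So $\Wb^\kappa=\Lambda$ on this cone, and $E^\kappa\le E^\infty$.

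Conversely, let $m:=\sup_\kappa E^\kappa(u)<\infty$. By Theorem~\ref{thm:approx} and the two lower bounds in Step 1, there are area-preserving diffeomorphisms $v_\kappa\to u$, equal to $g$ outside $\Omega$, with
\[
\limsup_{\kappa\to\infty}\int_\Omega\Lambda(\nabla v_\kappa)\dd x\le m,\qquad\int_\Omega(|\partial_1v_\kappa|-1)_+\dd x\to0.
\]
Let $f\in\Sc(u)$ be given by Proposition~\ref{prop:comp}. The functions $\Lambda(G)$ and $(|Ge_1|-J)_+$ are convex and positively one-homogeneous in $(G,J)$. Apply Reshetnyak's lower semicontinuity theorem on $\phi^{-1}(U)$, for open sets $U$ shrinking to $\overline\Omega$. We obtain $|G_fe_1|\le J_f$ a.e.\ in $\phi^{-1}(\overline\Omega)$ and $\int_{\phi^{-1}(\overline\Omega)}\Lambda(G_f)\le m$.

Thus $E^\infty(u)=m$, and the minimum is attained. An increasing family of lower semicontinuous functionals $\Gamma$-converges to its supremum, which ends the proof.
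\end{proof}

\begin{remark}[The energy of a curved slip band]\label{rem:band}
Let $W=\Lambda$, so that $\Wh=\Lambda$, and assume $0\in\Omega$. Take $\beta\in C_c^\infty(\R)$ with $|\beta'|<1$. Take $w\in C_c^\infty([0,\infty))$ with $w(0)=0$, $w'(0)=1$ and $|w'|\le1$, extended by zero. The relations
\[
y_1=x_1+\beta(x_1)w'(y_2),\qquad x_2=y_2+\beta'(x_1)w(y_2)
\]
define an area-preserving map $y=\chi(x)$ that slips by $\beta$ along $\{x_2=0\}$. If the supports are close to $0$, then $\chi=\id$ near $\partial\Omega$. For $u=g\circ\chi$, we claim that
\begin{equation}\label{arc}
E(u)=\int_\Omega\Lambda(\nabla u)\dd x+\int_\R\ell\big(g([x_1,x_1+\beta(x_1)]\times\{0\})\big)\dd x_1.
\end{equation}

The upper bound follows by mollifying $w$, with the computation in Lemma~\ref{lem:slide}. For the lower bound, Theorem~\ref{thm:approx} gives area-preserving diffeomorphisms $v_j\to u$ with $\int\Lambda(\nabla v_j)\to E(u)$. They satisfy $\int\Lambda(\nabla v_j)=\int\Lambda(\nabla v_j^{-1})$, and $v_j^{-1}\to u^{-1}$ in $L^1$. By convexity, $E(u)\ge\int_\Omega\Lambda(\nabla u)+|D^su^{-1}|(g(\Omega))$. By Fubini's theorem, this is the right-hand side of \eqref{arc}.

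In contrast, $|D^su|(\Omega)$ is the integral of the lengths of the chords of these arcs. The local functional $\int\Lambda(\nabla u)+|D^su|(\Omega)$ is therefore strictly smaller than $E(u)$ as soon as one of the arcs is not straight.
\end{remark}

\end{document}
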